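\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\exsltwo}{\mathfrak{sl}_2(\wedge)}
\newcommand{\SKh}{\operatorname{SKh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cob}{\mathcal{C}ob(A)}
\newcommand{\Cu}{\mathord{\cup}}
\newcommand{\Ca}{\mathord{\cap}}

\title{Annular Khovanov homology and traceless matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grigsby, Licata, and Wehrli that the exterior current algebra $\exsltwo$ acts on sutured annular Khovanov homology. The annular differential is the value at $\xi=0$ of an $SL_2$--equivariant family of differentials $d(\xi)$, indexed by $\xi\in\sltwo$, and the odd part of $\exsltwo$ acts by the linear term of this family. We also construct their commuting symmetric group action on the homology of a cable, without computing the map of any Reidemeister move.
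\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology of a link in a thickened annulus $A\times I$ has more symmetry than its definition suggests. Sutured annular Khovanov homology, $\SKh$, was introduced by Asaeda-Przytycki-Sikora \cite{APS} and developed by Roberts \cite{Roberts} as a triply-graded variant of Khovanov's theory \cite{K}. Grigsby-Licata-Wehrli discovered that it is a representation of the Lie superalgebra $\exsltwo=\sltwo\otimes\C[\theta]/(\theta^2)$, where $\theta$ is odd, and that cables give rise to a knotted form of Schur-Weyl duality.

\subsection{Representations on sutured annular Khovanov homology}
Our purpose is to reprove their two main results.

\begin{theorem}[{\cite[Thm.~1]{GLW}}]\label{thm:current}
For every link $\bL\subset A\times I$, the homology $\SKh(\bL)$ is a graded $\exsltwo$--module whose isomorphism class depends only on the annular isotopy class of $\bL$. Annular link cobordisms induce module homomorphisms.
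\end{theorem}

\begin{theorem}[{\cite[Thm.~2 and Sec.~7]{GLW}}]\label{thm:Sn}
Let $K^n$ be the $n$--cable of a framed knot $K\subset A\times I$. The annuli joining adjacent strands of $K^n$ define an action of the Temperley-Lieb algebra $TL_n(1)$ on $\SKh(K^n)$, and through it an action of $\fS_n$. This action commutes with $\exsltwo$, preserves the three gradings, and is natural for framed annular cobordisms between knots.
\end{theorem}

The proof of Theorem~\ref{thm:current} rests on one fact of linear algebra: \emph{a nonzero traceless $2\times2$ matrix has a cyclic vector}. We write down saddle maps that depend polynomially on a matrix $\xi\in\sltwo$ and are the annular ones at $\xi=0$. They involve no basis of $\C^2$, so they are $SL_2$--equivariant. For $\xi\neq0$, a cyclic vector turns them into the saddle maps of an ordinary Frobenius algebra. Hence $d(\xi)^2=0$ for $\xi\ne0$, and so for all $\xi$. The relations of $\exsltwo$ are the lowest order terms of this equation, together with equivariance.

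For Theorem~\ref{thm:Sn}, we factor the annulus joining two strands as a birth, an isotopy, and a saddle. The isotopy always cancels against its inverse, so we never need a formula for it.

\subsection{Relation to earlier work}
The proof of Theorem~\ref{thm:current} in \cite{GLW} splits the Khovanov and Lee differentials into four operators, compares these using an involution, checks their commutators with $\sltwo$ on each type of saddle, and passes through the homology of an auxiliary nine-dimensional superalgebra. Davis's $L_\infty$ refinement \cite{Davis} starts from the same superalgebra. None of these steps is needed here, and the resulting action is the same (Remark~\ref{rmk:same}).

Queffelec-Rose \cite{QR} explained the degree zero part of the action by skew Howe duality. The idea of evaluating nontrivial circles on a vector space with a chosen endomorphism is due to Queffelec-Rose-Sartori \cite{QRS}, who carry it out for braid closures using foams and traces; see also \cite{GW}, and \cite{HRW} for a nilpotent element of $\sltwo$. That the linear part of a complex over a polynomial ring gives an exterior algebra action is the classical mechanism of Koszul duality \cite{BGG}. What we add is the direct construction of the whole equivariant family, and the observation that it yields Theorem~\ref{thm:current}.

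The proof of Theorem~\ref{thm:Sn} in \cite{GLW} follows a crossing around the cable through explicit Reidemeister II and III maps, and fixes signs with Rasmussen's formula for cobordism maps in Lee homology. Gorsky-Wedrich \cite{GW} extended the method to Khovanov-Rozansky homology. We start instead from the annulus maps, which go back to Khovanov \cite{Kcolored}. In this we are closest to Hogancamp-Rose-Wedrich \cite{HRW}, who obtain a dotted Temperley-Lieb action on the ordinary Khovanov homology of cables after fixing the signs in functoriality. Here functoriality up to sign suffices.

\subsection{Organization}
\begin{itemize}
\item Sections~\ref{sec:rep} and~\ref{sec:top} fix notation and state the results we quote.
\item Section~\ref{sec:family} constructs the family, and Section~\ref{sec:current} deduces Theorem~\ref{thm:current}.
\item Section~\ref{sec:cables} proves Theorem~\ref{thm:Sn}, and Section~\ref{sec:example} recovers the classical Schur-Weyl representation.
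\end{itemize}

\section{Representation theoretic preliminaries}\label{sec:rep}

All vector spaces are complex. Let $V$ be the defining representation of $SL_2$, and let $e,f,h$ be the usual basis of $\sltwo$. Choose a highest weight vector $v_+\in V$ and put $v_-=fv_+$. We also write $v_\pm\in V^*$ for the dual basis vector to $v_\mp$; it has weight $\pm1$.

A graded $\exsltwo$--module is a graded $\sltwo$--module together with degree one operators $\delta(\xi)$, linear in $\xi\in\sltwo$, such that
\begin{equation}\label{eq:module}
[\eta,\delta(\xi)]=\delta([\eta,\xi]),\qquad \delta(\xi)^2=0\qquad(\xi,\eta\in\sltwo).
\end{equation}
Here $\delta(\xi)$ is the action of $\xi\theta$. The second relation, applied to $\xi+\eta$, says that $\delta(\xi)$ and $\delta(\eta)$ anticommute.

Let $W$ be the vector space with basis $1,X$. Define $\iota\colon\C\to W$ and $\epsilon\colon W\to\C$ by $\iota(1)=1$, $\epsilon(1)=0$, $\epsilon(X)=1$. For each $t\in\C$, the rule $X^2=t$ makes $W$ a Frobenius algebra $W_t$ with counit $\epsilon$. The pairing $\epsilon(ab)$ does not depend on $t$, and we use it to identify $W^*$ with $W$.

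A matrix $\xi\in\sltwo$ satisfies $\xi^2=t\cdot\id_V$ with $t=-\det\xi$. Thus $b\mapsto b(\xi)$ makes $V$ a $W_t$--module. Whenever $\xi$ is given, $t$ denotes $-\det\xi$.

\section{Topological preliminaries}\label{sec:top}

\subsection{The Khovanov bracket}
Let $\cob$ be Bar-Natan's category of closed $1$--manifolds in $A$ and linear combinations of cobordisms in $A\times I$, taken modulo isotopy and the relations $S$, $T$, $4Tu$ of \cite{BN}. Every cobordism is a composite of \emph{elementary} ones: isotopies in $A$, births and deaths of trivial circles, and saddles. The cube of resolutions of a diagram of $\bL$ is a graded complex $([\bL],d)$ of formal direct sums of objects of $\cob$.

\begin{theorem}[Bar-Natan \cite{BN}]\label{thm:BN}
Reidemeister moves induce degree zero homotopy equivalences of $[\bL]$. Composing these with births, deaths, and saddles assigns to a movie of an oriented link cobordism $\Sigma\subset(A\times I)\times I$ a chain map $[\Sigma]$ of quantum degree $\chi(\Sigma)$. Up to sign and homotopy, $[\Sigma]$ depends only on the isotopy class of $\Sigma$ rel boundary.
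\end{theorem}

Bar-Natan proves this locally, for tangles in a disk. It applies over $A$ because each Reidemeister move or Carter-Saito move \cite{CS} in a generic isotopy takes place in a small disk around a point of the diagram; see also \cite[Sec.~11]{BN} and \cite{BPW}. The last assertion is needed only in Section~\ref{sec:cables}.

Let $\cZ_t$ be the ordinary TQFT of $W_t$, which assigns $W$ to every circle. It is a functor on $\cob$. Indeed, a sphere evaluates to $0$ and a torus to $2$, and a tube between two sheets acts as the sum of the multiplications by $X$ on these sheets, which gives $4Tu$. The homology of $\cZ_1[\bL]$ is Lee homology, which has dimension $2^\ell$ for an $\ell$--component link \cite{Lee}.

\subsection{Sutured annular Khovanov homology}
The annular theory \cite{APS,Roberts} assigns $W$ to a trivial circle and the span of $v_+,v_-$ to a nontrivial circle. Elementary cobordisms involving only trivial circles act as in $\cZ_0$. The remaining saddles act by
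\begin{equation}\label{eq:annular}
\begin{gathered}
1\otimes v_\pm\mapsto v_\pm,\qquad X\otimes v_\pm\mapsto0,\qquad v_\pm\mapsto X\otimes v_\pm,\\
v_\pm\otimes v_\mp\mapsto X,\qquad v_\pm\otimes v_\pm\mapsto0,\qquad
1\mapsto v_+\otimes v_-+v_-\otimes v_+,\qquad X\mapsto0.
\end{gathered}
\end{equation}
Applying these rules to $[\bL]$ and taking homology gives $\SKh(\bL)$. It has a homological grading $i$, a quantum grading $j'$, and a weight grading $k$. Before the usual shifts, the $(j',k)$--degrees of $1$, $X$, $v_\pm$ are $(1,0)$, $(-1,0)$, $(0,\pm1)$.

\section{A family of annular TQFTs indexed by $\sltwo$}\label{sec:family}

\subsection{$\cF_\xi$ on objects}
Given a closed $1$--manifold $C\subset A$, label its trivial circles by $W$, and label its nontrivial circles by $V,V^*,V,\ldots$ from the inside out. Let $\cF_\xi(C)$ be the tensor product of the labels. This space does not depend on $\xi$. It is a representation of $SL_2$, with trivial action on $W$, and its weight grading is $k$.

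\subsection{$\cF_\xi$ on morphisms}
An isotopy carries the tensor factors along with their circles. Births and deaths act by $\iota$ and $\epsilon$.

A saddle involves three circles, whose classes in $H_1(A;\mathbb Z/2)$ sum to zero. So either none or two of them are nontrivial. In the second case, either one is an input and the other an output with the same label, or the two are adjacent and have dual labels. The labels of all other circles are unchanged.

A linear map is the same as a multilinear form on its inputs and the duals of its outputs. For a saddle, these three spaces are therefore $W,W,W$ or $V^*,W,V$, in some order. We define the saddle map by the corresponding form
\begin{equation}\label{eq:forms}
(a,b,c)\longmapsto\epsilon(abc)\qquad\text{or}\qquad(\phi,b,v)\longmapsto\phi\bigl(b(\xi)v\bigr),
\end{equation}
where the product $abc$ is taken in $W_t$. Written out, the second form gives
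\[
\begin{aligned}
b\otimes v&\mapsto b(\xi)v, & v&\mapsto X\otimes v+1\otimes\xi v,\\
v\otimes\phi&\mapsto\phi(v)X+\phi(\xi v)1,\qquad & b&\mapsto b(\xi)\in\End(V)=V\otimes V^*,
\end{aligned}
\]
together with the first row for $V^*$ and the transpose of $\xi$. At $\xi=0$ these are the rules \eqref{eq:annular}.

All the maps are polynomial in $\xi$. For $g\in SL_2$, the forms \eqref{eq:forms} are unchanged when $(\phi,\xi,v)$ is replaced by $(g\phi,g\xi g^{-1},gv)$. Hence
\begin{equation}\label{eq:equiv}
g\,\cF_\xi(S)\,g^{-1}=\cF_{g\xi g^{-1}}(S)
\end{equation}
for every composite $S$ of elementary cobordisms.

\begin{proposition}\label{prop:family}
A linear relation among composites of elementary cobordisms that holds in $\cZ_t$ for every $t$ also holds in $\cF_\xi$ for every $\xi$. In particular, each $\cF_\xi$ is a functor on $\cob$. If $\xi\neq0$, then $\cF_\xi\cong\cZ_t$.
\end{proposition}

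\begin{proof}
Suppose $\xi\neq0$. Being traceless, $\xi$ is not scalar, so there is a vector $w\in V$ for which $w,\xi w$ is a basis. Then
\[
\alpha\colon W\to V,\qquad \alpha(c)=c(\xi)w,
\]
is an isomorphism of $W_t$--modules. Let $\alpha^\vee\colon W\to V^*$ be its inverse transpose, so that $\alpha^\vee(a)(\alpha(c))=\epsilon(ac)$. These maps identify every label with $W$, compatibly with duality. They identify the two forms in \eqref{eq:forms}, since
\[
\alpha^\vee(a)\bigl(b(\xi)\alpha(c)\bigr)=\alpha^\vee(a)\bigl(\alpha(bc)\bigr)=\epsilon(abc).
\]
The form $\epsilon(abc)$ defines both the product and the coproduct of $W_t$. Thus $\cF_\xi$ is identified with $\cZ_t$ on all elementary cobordisms at once.

The given relation therefore holds in $\cF_\xi$ for $\xi\neq0$, and by continuity for $\xi=0$. This applies in particular to two decompositions of isotopic cobordisms, and to $S$, $T$, and $4Tu$.
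\end{proof}

\section{$\SKh$ as a module over $\exsltwo$}\label{sec:current}

\begin{proof}[Proof of Theorem~\ref{thm:current}]
For a matrix $\varphi$ of morphisms in $\cob$, write
\[
\cF_\xi(\varphi)=\varphi_0+\varphi_1(\xi)+\varphi_2(\xi)+\cdots,
\]
with $\varphi_\nu$ homogeneous of degree $\nu$ in $\xi$. Equation \eqref{eq:equiv} holds for each term separately. Differentiating at $g=1$ gives
\begin{equation}\label{eq:inf}
[\eta,\varphi_0]=0,\qquad[\eta,\varphi_1(\xi)]=\varphi_1([\eta,\xi])\qquad(\eta\in\sltwo).
\end{equation}

Take $\varphi$ to be the differential $d$ of $[\bL]$. Then $d_0$ is the annular differential, so $\sltwo$ acts on $\SKh(\bL)$ by \eqref{eq:inf}. By Proposition~\ref{prop:family}, $d(\xi):=\cF_\xi(d)$ squares to zero. The linear and quadratic terms of this equation are
\[
d_0d_1(\xi)+d_1(\xi)d_0=0,\qquad d_1(\xi)^2=-d_0d_2(\xi)-d_2(\xi)d_0.
\]
By the first, $d_1(\xi)$ induces an operator $\delta(\xi)$ on $\SKh(\bL)$. By the second, $\delta(\xi)^2=0$. Together with \eqref{eq:inf}, this proves \eqref{eq:module}. In the saddle maps each factor of $\xi$ raises the $j'$--degree by $2$, so $\delta(\xi)$ has $(i,j')$--degree $(1,2)$.

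Now let $\varphi\colon[\bL]\to[\bL']$ be any chain map. Then $\varphi_0$ is a chain map of annular complexes, and it commutes with $\sltwo$ by \eqref{eq:inf}. The linear term of $\varphi d=d\varphi$ is
\[
\varphi_0d_1(\xi)-d_1(\xi)\varphi_0=d_0\varphi_1(\xi)-\varphi_1(\xi)d_0,
\]
so $\varphi_0$ commutes with $\delta(\xi)$ on homology. Thus chain maps of brackets induce $\exsltwo$--module maps, and homotopy equivalences induce isomorphisms. By Theorem~\ref{thm:BN}, this covers link cobordisms and Reidemeister moves.
\end{proof}

\begin{remark}\label{rmk:same}
For $\xi=f$ and for $\xi=e+f$, the cyclic vector $w=v_+$ identifies $1,X$ with $v_+,v_-$ on every nontrivial circle. So $d(f)$ is Khovanov's differential and $d(e+f)$ is Lee's. The term $d_2(\xi)$ is $t$ times a fixed operator of weight zero, and there are no higher terms. Hence $d_1(f)$ is the part of Khovanov's differential that lowers $k$, and $d_1(e)$ is the part of Lee's that raises $k$. These are the operators called $v_{-2}$ and $v_2$ in \cite{GLW}.
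\end{remark}

\section{Cables and the symmetric group}\label{sec:cables}

The algebra $TL_n(1)$ is generated by $e_1,\ldots,e_{n-1}$. In terms of $u_r=-e_r$, its defining relations are
\begin{equation}\label{eq:TL}
u_r^2=2u_r,\qquad u_ru_{r\pm1}u_r=u_r,\qquad u_ru_s=u_su_r\quad(|r-s|\geq2).
\end{equation}
It is a quotient of $\C[\fS_n]$, the transposition $(r\;\,r{+}1)$ being sent to $1-u_r$.

\subsection{Dots}
We recall the standard calculus of dots (cf.\ \cite[Sec.~11]{BN}, \cite{HN,BS}). For a point $p$ of a diagram, away from the crossings, let $x_p$ be one half of the identity cobordism with a small trivial handle attached at $p$. In $\cZ_t$ this is multiplication by $X$ on the circle through $p$. The following facts are immediate in $\cZ_t$. They hold in every $\cF_\xi$ by Proposition~\ref{prop:family} and, for the first, continuity in $\xi$.
\begin{itemize}
\item[(D1)] $x_p^2=t$, and a dot may be moved along a connected cobordism in $A\times I$.
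\item[(D2)] If $p$ lies on a small crossingless circle with birth $\iota$ and death $\epsilon$, then $\epsilon\iota=0$, $\epsilon x_p\iota=1$, and $x_p\iota\epsilon+\iota\epsilon x_p=1$.
\item[(D3)] If $\mu$ is a saddle along an arc from $p$ to $q$, and $\bar\mu$ is the reverse saddle, then $\bar\mu\mu=x_p+x_q$.
\end{itemize}
Suppose $p$ and $q$ lie on one strand, on opposite sides of a crossing. In both resolutions of the crossing they lie on different local arcs. The complex is the cone of the saddle at this crossing, so by (D3) the reverse saddle is a null-homotopy of $x_p+x_q$. Therefore:
\begin{itemize}
\item[(D4)] On homology, moving a dot through a crossing changes its sign.
\end{itemize}

\subsection{Maps associated to cups and caps}
Choose a diagram of $K$ with the blackboard framing, so that $K^n$ consists of $n$ parallel strands in a ribbon $K\times[0,1]$. A crossingless tangle $T\subset[0,1]\times I$ gives a cobordism $K\times T$ between cables, and isotopic tangles give isotopic cobordisms. We orient the strands alternately, so that these cobordisms are oriented. Any other orientation changes $\SKh(K^n)$ only by an overall grading shift.

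Fix a segment across the ribbon, away from the crossings, and let $x_r$ be the dot where it meets the $r$th strand. A saddle along this segment merges strands $r$ and $r+1$ into a long thin loop, with tips $p$ and $q$. Call the resulting diagram $D$, and the saddle maps
\[
\bar\mu\colon[K^n]\to[D],\qquad\mu\colon[D]\to[K^n].
\]
Keeping $p$ fixed, pull $q$ back along $K$ until the loop is a small crossingless circle $O$. This is a sequence of Reidemeister II moves away from $p$. It gives a homotopy equivalence $R\colon[K^{n-2}\sqcup O]\to[D]$ commuting with $x_p$. Let $R^{-1}$ be a homotopy inverse, and define
\[
\Cu_r=\mu R\iota,\qquad\Ca_r=\epsilon R^{-1}\bar\mu,\qquad u_r=\Cu_r\Ca_r.
\]
Up to sign and homotopy, these are the maps $[K\times T]$, where $T$ is the $r$th cup, the $r$th cap, and their composite $E_r$.

\subsection{The Temperley-Lieb relations}
In this subsection $\xi$ is arbitrary, and all maps are taken on homology after applying $\cF_\xi$. The third identity below is the dotted Temperley-Lieb relation (cf.\ \cite{Russell,HRW}).

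\begin{lemma}\label{lem:cups}
We have $\Ca_r\Cu_r=2$, $\;\Ca_rx_r\Cu_r=0$, and $x_ru_r+u_rx_r=x_r+x_{r+1}$.
\end{lemma}

\begin{proof}
One side of the thin loop runs from $p$ to $q$ along the whole $r$th strand of $K^n$. It passes through crossings an even number of times, since it visits each self-crossing twice and meets every other closed plane curve an even number of times. So $x_q=x_p$ by (D4), and $\bar\mu\mu=2x_p$ by (D3). Also $x_r\mu=\mu x_p$ and $\bar\mu x_r=x_p\bar\mu$ by (D1). Since $R$ commutes with $x_p$, we get
\begin{gather*}
\Ca_r\Cu_r=2\epsilon x_p\iota=2,\qquad\Ca_rx_r\Cu_r=2\epsilon x_p^2\iota=2t\,\epsilon\iota=0,\\
x_ru_r+u_rx_r=\mu R(x_p\iota\epsilon+\iota\epsilon x_p)R^{-1}\bar\mu=\mu\bar\mu=x_r+x_{r+1}.\qedhere
\end{gather*}
\end{proof}

In particular $u_r^2=2u_r$. This removes most sign ambiguities: if $u^2=2u$ and $u'^2=2u'$, then
\begin{equation}\label{eq:sign}
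\psi u=\pm u'\psi\quad\Longrightarrow\quad 2\psi u=\psi u^2=u'^2\psi=2u'\psi.
\end{equation}

\begin{proposition}\label{prop:TL}
The maps $u_r$ satisfy \eqref{eq:TL}.
\end{proposition}

\begin{proof}
For $|r-s|\geq2$, Theorem~\ref{thm:BN} gives $u_ru_s=\pm u_su_r$, and \eqref{eq:sign} removes the sign.

A zigzag is isotopic to a straight strand. So by Theorem~\ref{thm:BN} there are signs $a,b$, independent of $\xi$, with $\Ca_{r+1}\Cu_r=a$ and $\Ca_r\Cu_{r+1}=b$. Then
\[
u_ru_{r+1}u_r=ab\,u_r,\qquad u_{r+1}u_ru_{r+1}=ab\,u_{r+1}.
\]
To find $ab$, compose the third identity of Lemma~\ref{lem:cups} with $\Ca_{r+1}$ on the left and $\Cu_{r+1}$ on the right. Both commute with $x_r$, since their movies avoid that point. Using the first two identities for the index $r+1$, we obtain
\[
2ab\,x_r=2x_r.
\]
Now take $\xi=e+f$. Then $x_r^2=1$, and $x_r$ acts on the Lee homology of $K^{n-2}$, which is nonzero. Hence $ab=1$.
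\end{proof}

\subsection{Naturality}
We return to $\xi=0$. Let $S\colon K_1\to K_2$ be a framed annular cobordism between knots, and let $S^n\colon K_1^n\to K_2^n$ consist of $n$ parallel copies of $S$. We will cut necks of surfaces in four dimensions, as Levine-Zemke do in \cite{LZ}.

\begin{proposition}\label{prop:natural}
On $\SKh$ we have $[S^n]u_r=u_r[S^n]$.
\end{proposition}

\begin{proof}
Suppose first that a component of $S$ is an annulus from $K_1$ to $K_2$. Sliding $E_r$ along it is an isotopy from $S^n\circ(K_1\times E_r)$ to $(K_2\times E_r)\circ S^n$. The claim follows from Theorem~\ref{thm:BN} and \eqref{eq:sign}.

Otherwise we show that both sides vanish. The component $S_1$ of $S$ containing $K_1$ is now a disk or has positive genus. Let $\Sigma$ be the $r$th cup cobordism of $K_1$ followed by $S^n$, so that $[\Sigma]=\pm[S^n]\Cu_r$. The $r$th and $(r+1)$st copies of $S_1$, joined by the annulus along $K_1$, form a component $\Sigma_1$ of $\Sigma$. The region $S_1\times[0,1]$ between these copies is disjoint from the other components.

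If $S_1$ is a disk, then $\Sigma_1$ is a sphere and this region is a ball. Shrinking the ball gives a movie that contains the factor $\epsilon\iota=0$.

If $S_1$ has positive genus, choose two disjoint arcs in $S_1$, with ends on $K_1$, whose union does not separate $S_1$. Their products with $[0,1]$ are disjoint compressing disks for $\Sigma$, and compressing along both leaves $\Sigma_1$ connected. By an isotopy, make the disks small and horizontal, with the necks around them parallel to the time axis. In general position, each neck then appears in the movie as a small crossingless circle. Insert $1=x_p\iota\epsilon+\iota\epsilon x_p$ at both circles. This writes $[\Sigma]$ as a sum of four terms, each given by the compressed surface with two dots on one component. A dot is half of a small handle, which can be slid along that component by an isotopy. Bringing the two dots together produces the factor $x_p^2=t=0$.

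Thus $[S^n]\Cu_r=0$. The same argument, applied to the component containing $K_2$, gives $\Ca_r[S^n]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sn}]
Proposition~\ref{prop:TL} at $\xi=0$ gives the action of $TL_n(1)$, and hence of $\fS_n$. Each $u_r$ is induced, up to sign, by an annular link cobordism of Euler characteristic zero. It therefore preserves $(i,j',k)$, and it commutes with $\exsltwo$ by Theorem~\ref{thm:current}. Naturality is Proposition~\ref{prop:natural}.
\end{proof}

\begin{remark}
This is the action of \cite{GLW}. There too a transposition acts by $1+e_r$, where $e_r=\pm[K\times E_r]$ satisfies $e_r^2=-2e_r$, and this forces $e_r=-u_r$. The argument in \cite{GLW} proceeds by showing that $1+e_r$ is the map of a braiding cobordism. We neither use nor reprove that identity.
\end{remark}

\section{Example: the Schur-Weyl representation}\label{sec:example}

Let $K$ be the core of $A$, with framing zero. Then $K^n$ has a crossingless diagram, and $\SKh(K^n)=V\otimes V^*\otimes V\otimes\cdots$ lies in homological degree $0$. So the odd part of $\exsltwo$ acts by zero.

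Here $R$ is an isotopy in $A$. By \eqref{eq:annular}, $\Cu_r$ inserts $\id_V\in V\otimes V^*$ in positions $r,r+1$, and $\Ca_r$ is evaluation. Identify $V^*$ with $V$ as a representation of $SL_2$. On these two factors, $u_r/2$ is then the equivariant projection of $V\otimes V=\operatorname{Sym}^2V\oplus\Lambda^2V$ onto the invariant line $\Lambda^2V$. Hence $1-u_r$ exchanges the two factors, and $\SKh(K^n)$ is the Schur-Weyl representation $V^{\otimes n}$ of $\sltwo$ and $\fS_n$.

\begin{thebibliography}{99}

\bibitem{APS} M.~M. Asaeda, J.~H. Przytycki, and A.~S. Sikora. Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces. \emph{Algebr. Geom. Topol.}, 4:1177--1210, 2004.

\bibitem{BN} D.~Bar-Natan. Khovanov's homology for tangles and cobordisms. \emph{Geom. Topol.}, 9:1443--1499, 2005.

\bibitem{BS} J.~Batson and C.~Seed. A link-splitting spectral sequence in Khovanov homology. \emph{Duke Math. J.}, 164:801--841, 2015.

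\bibitem{BPW} A.~Beliakova, K.~K. Putyra, and S.~M. Wehrli. Quantum link homology via trace functor I. \emph{Invent. Math.}, 215:383--492, 2019.

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand. Algebraic bundles over $\mathbf P^n$ and problems of linear algebra. \emph{Funct. Anal. Appl.}, 12:212--214, 1978.

\bibitem{CS} J.~S. Carter and M.~Saito. Reidemeister moves for surface isotopies and their interpretation as moves to movies. \emph{J. Knot Theory Ramifications}, 2:251--284, 1993.

\bibitem{Davis} C.~Davis. An $L_\infty$-module structure on annular Khovanov homology. \emph{Quantum Topol.}, 17:615--664, 2026.

\bibitem{GW} E.~Gorsky and P.~Wedrich. Evaluations of annular Khovanov-Rozansky homology. arXiv:1904.04481.

\bibitem{GLW} J.~E. Grigsby, A.~M. Licata, and S.~M. Wehrli. Annular Khovanov homology and knotted Schur-Weyl representations. \emph{Compos. Math.}, 154:459--502, 2018. arXiv:1505.04386.

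\bibitem{HN} M.~Hedden and Y.~Ni. Khovanov module and the detection of unlinks. \emph{Geom. Topol.}, 17:3027--3076, 2013.

\bibitem{HRW} M.~Hogancamp, D.~E.~V. Rose, and P.~Wedrich. A Kirby color for Khovanov homology. arXiv:2210.05640.

\bibitem{K} M.~Khovanov. A categorification of the Jones polynomial. \emph{Duke Math. J.}, 101:359--426, 2000.

\bibitem{Kcolored} M.~Khovanov. Categorifications of the colored Jones polynomial. \emph{J. Knot Theory Ramifications}, 14:111--130, 2005.

\bibitem{Lee} E.~S. Lee. An endomorphism of the Khovanov invariant. \emph{Adv. Math.}, 197:554--586, 2005.

\bibitem{LZ} A.~S. Levine and I.~Zemke. Khovanov homology and ribbon concordances. \emph{Bull. Lond. Math. Soc.}, 51:1099--1103, 2019.

\bibitem{QR} H.~Queffelec and D.~E.~V. Rose. Sutured annular Khovanov-Rozansky homology. \emph{Trans. Amer. Math. Soc.}, 370:1285--1319, 2018.

\bibitem{QRS} H.~Queffelec, D.~E.~V. Rose, and A.~Sartori. Annular evaluation and link homology. arXiv:1802.04131.

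\bibitem{Roberts} L.~P. Roberts. On knot Floer homology in double branched covers. \emph{Geom. Topol.}, 17:413--467, 2013.

\bibitem{Russell} H.~M. Russell. The Bar-Natan skein module of the solid torus and the homology of $(n,n)$ Springer varieties. \emph{Geom. Dedicata}, 142:71--89, 2009.

\end{thebibliography}

\end{document}
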